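\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Oldie}{Theorem}
\renewcommand{\theOldie}{\Alph{Oldie}}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem*{Mainlem}{Main Lemma}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\tC}{\mathrm C}
\newcommand{\tG}{\mathrm G}
\newcommand{\LL}{\mathfrak L}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\item@}{\par\smallskip$\bullet$ }
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\case{\par\smallskip$\bullet$ }

\title[Unrelativised commutators in Chevalley groups]
{Unrelativised commutators in Chevalley groups:\\ which roots and which rings}
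\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vavilov and Zhang proved that the commutator of two relative elementary
subgroups $E(\Phi,R,I)$ and $E(\Phi,R,J)$ of a Chevalley group equals
$[E(\Phi,I),E(\Phi,J)]$, under restrictions on the ring in types $\tC_l$
and $\tG_2$. We determine, for every $\Phi$ of rank $\ge2$, all pairs of
sets of roots $\Sigma,\Theta$ such that $[E(\Sigma,I),E(\Theta,J)]$
already gives this commutator for all commutative rings and all ideals.
The criterion is linear, and one of its constituents comes from $K_2$.
In particular, no restriction on the ring is needed unless $\Phi=\tC_2$.
For $\tC_2$ the formula of Vavilov and Zhang can fail, and we compute the
quotient of its two sides for arbitrary $R$, $I$ and $J$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Phi$ is a reduced irreducible root system of rank $l\ge2$,
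$R$ is a commutative ring with $1$, and $x_\a(\xi)$ are the elementary
root unipotents of a Chevalley group $G(\Phi,R)$. For an ideal $I$ and an
arbitrary subset $\Sigma\subseteq\Phi$ put
$$E(\Sigma,I)=\langle x_\a(a)\mid \a\in\Sigma,\ a\in I\rangle .$$
The relative elementary subgroup $E(\Phi,R,I)$ is the normal closure of
$E(\Phi,I)$ in $E(\Phi,R)$. We write
$$N(I,J)=[E(\Phi,R,I),E(\Phi,R,J)].$$
Building on their work with Hazrat \cite{HVZ}, Vavilov and Zhang showed
that the normal closures can be dropped here \cite[Theorem 1]{VZ1}.

\begin{Oldie}\label{old}
Suppose that $R$ has no residue field $\FF$ if $\Phi=\tC_2,\tG_2$, and that
$c\in c^2R+2cR$ for all $c\in R$ if $\Phi=\tC_l$. Then
$[E(\Phi,I),E(\Phi,J)]=N(I,J)$ for all ideals $I,J$.
\end{Oldie}

In the sequel \cite{VZ2}, under the same hypotheses, they proved that
modulo $E(\Phi,R,IJ)$ the elementary commutators $[x_\a(a),x_{-\a}(b)]$
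are central and reduce to those for one long root. Their result on Bak's
unitary groups \cite[Theorem 2]{VZ3} removes the hypothesis for $\tC_l$,
$l\ge3$, but does not cover rank two. In these unrelativised formulas all
roots occur in both factors.

Here we find out exactly which roots are needed, and what happens over
the excluded rings. Let $\mathfrak g$ be the Chevalley Lie algebra over
$\Z$ spanned by the root vectors $e_\a$ and the coroots
$\a^\vee=[e_\a,e_{-\a}]$, and let $Q^\vee$ be the coroot lattice. Let
$p_\a\in\{1,2,3\}$ be the squared length of a long root divided by that
of $\a$. The long roots of $\tC_l$, $l\ge2$, will be called
\emph{exceptional}; other systems have no exceptional roots. In the
abelian group
$$\LL=\mathfrak g\oplus\Z\mathbf c\oplus
\bigoplus_{\g\ \text{exceptional}}(\FF\g'\oplus\FF\g'')$$
consider the elements
$$\a*\b=[e_\a,e_\b]+\delta_{\a,-\b}\,p_\a\mathbf c+(2\a+\b)'+(\a+2\b)'',
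\qquad \a,\b\in\Phi,$$
where $\g'=\g''=0$ unless $\g$ is an exceptional root. The first two
summands are the bracket of $e_\a t$ and $e_\b t^{-1}$ in the affine Lie
algebra. Denote by $\LL(\Sigma,\Theta)$ the subgroup generated by all
$\a*\b$ with $\a\in\Sigma$, $\b\in\Theta$.

\begin{The}\label{main}
Let $\Phi\ne\tC_2$ and $\Sigma,\Theta\subseteq\Phi$. The following are
equivalent.
\begin{enumerate}
\item[(i)] For every commutative ring $R$ and all ideals $I,J$ of $R$,
$$[E(\Sigma,I),E(\Theta,J)]=[E(\Phi,R,I),E(\Phi,R,J)].$$
\item[(ii)] This equality holds for $R=\Z[u,v]$, $I=uR$, $J=vR$.
\item[(iii)] $\LL(\Sigma,\Theta)=\LL(\Phi,\Phi)$.
\end{enumerate}
If $\Phi\ne\tC_l$, then {\rm(iii)} amounts to the following two conditions.
\begin{enumerate}
\item[(a)] Every root is a sum $\a+\b$ with $\a\in\Sigma$, $\b\in\Theta$,
$\a-\b\notin\Phi$.
\item[(b)] The vectors $(\a^\vee,p_\a)$, $\a\in\Sigma\cap(-\Theta)$,
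generate $Q^\vee\oplus\Z$.
\end{enumerate}
\end{The}

For $\Sigma=\Theta=\Phi$ condition (iii) is vacuous. Thus
\emph{Theorem~\ref{old} holds over every commutative ring when
$\Phi\neq\tC_2$}, in particular for $\tG_2$. Usually far fewer roots
suffice.

\begin{Cor}\label{examples}
Let $\Phi$ be simply laced, with fundamental system $\Pi$.
\begin{enumerate}
\item[(1)] Let $\Sigma=\Theta$ consist of the roots of the unipotent
radicals of two opposite proper parabolic subgroups. Then {\rm(i)} holds
if and only if these radicals are non-abelian.
\item[(2)] Let $\Theta=\Phi$. Then {\rm(i)} fails for
$\Sigma=\Pi\cup(-\Pi)$, but holds as soon as one root of height $2$ is
added to this set.
\end{enumerate}
\end{Cor}

The failure in (2) is invisible in $\mathfrak g$, since in this case the
brackets $[e_\a,e_\b]$ span $\mathfrak g$. It is detected by the
coordinate at $\mathbf c$, which comes from $K_2$ of the coordinate cross
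$uv=0$.

For $\tC_2$ even the full root system does not suffice. Put
\begin{equation}\label{level}
K=IJ,\qquad \nn=I+J,\qquad
\Gamma=\langle 2ab,\ a^2b,\ ab^2\mid a\in I,\ b\in J\rangle .
\end{equation}
The additive group $\Gamma$ is an ideal. Let $W\le K\oplus\Gamma$ be
generated by all pairs $(ab,a^2b)$, $(ab,ab^2)$, $(0,2ab)$ with $a\in I$,
$b\in J$. It is an $R$-submodule, and we set
$$P=(K\oplus\Gamma)/W,\qquad D(I,J)=P/\nn P .$$

\begin{The}\label{C2}
Let $\Phi=\tC_2$, and let $I,J$ be ideals of any commutative ring. Then
$[E(\Phi,I),E(\Phi,J)]$ is normal in $N(I,J)$, and
$$N(I,J)\big/[E(\Phi,I),E(\Phi,J)]\cong D(I,J).$$
\end{The}

For the triple in (ii) one has $D(I,J)=\Z/2$. So for $\tC_2$ no pair
$\Sigma,\Theta$ satisfies (i). There are also arithmetic counterexamples.

\begin{Cor}\label{dedekind}
Let $\Phi=\tC_2$, and let $I,J$ be non-zero ideals of a Dedekind domain
$R$. The index of $[E(\Phi,I),E(\Phi,J)]$ in $N(I,J)$ is $2^r$, where $r$
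is the number of primes $\mm$ such that
$$R/\mm=\FF,\qquad 0<v_\mm(I)=v_\mm(J)<v_\mm(2).$$
In particular, it is always $1$ for $R=\Z$, and it is $2$ for $R=\Z[i]$,
$I=J=(1+i)$.
\end{Cor}

The paper is organised as follows. Section~\ref{s:prelim} contains the
preliminaries, proved in the generality that we need. In
\S~\ref{s:main} we prove the Main Lemma, which says that modulo higher
terms the toral part of $[x_\a(a),x_{-\a}(b)]$ is linear in
$(\a^\vee,p_\a)$. Sections \ref{s:suff} and \ref{s:nec} establish
Theorem~\ref{main}, \S~\ref{s:C2} establishes Theorem~\ref{C2}, and
\S~\ref{s:cor} derives the corollaries.

\section{Notation and preliminary facts}\label{s:prelim}

\subsection{Notation}
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Recall that
$[\langle S\rangle,\langle T\rangle]$ is generated by the
$\langle S,T\rangle$-conjugates of the elements $[s,t]$, $s\in S$,
$t\in T$. We abbreviate $E=E(\Phi,R)$, $E(I)=E(\Phi,I)$,
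$E(R,I)=E(\Phi,R,I)$, and write $G(R,I)$ for the principal congruence
subgroup. Further, $X_\a(I)=\{x_\a(a)\mid a\in I\}$, $X_\a=X_\a(R)$, and
$$z_\a(\xi,c)={}^{x_{-\a}(c)}x_\a(\xi),\qquad
y_\a(a,b)=[x_\a(a),x_{-\a}(b)].$$
The element $y_\a(a,b)$ is the image of the matrix
\begin{equation}\label{ymat}
\begin{pmatrix}1+ab+a^2b^2&-a^2b\\ ab^2&1-ab\end{pmatrix}\in\SL(2,R).
\end{equation}
The notation \eqref{level} is used throughout. We take $G$ simply
connected. The subgroups considered in any other form are images of
those in $G$, so that equalities are inherited. The converse direction is
addressed where it is needed.

The Chevalley commutator formula and the standard properties of the
constants $N_{\a\b}$, defined by $[e_\a,e_\b]=N_{\a\b}e_{\a+\b}$, are used
freely \cite{Carter,Steinberg}. A root $\a$ equals $\mu+\nu$ with
$N_{\mu\nu}=\pm1$ if it is not exceptional, and $\mu+2\nu$ if it is.
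Hence:
\begin{enumerate}
\item[(D)] $x_\a(\xi)$ is a product of $[x_\mu(\pm\xi),x_\nu(1)]$ and of
elements of groups $X_\delta(\xi R)$, where the roots $\mu,\nu,\delta$
differ from $\pm\a$ and lie in one open half-space.
\end{enumerate}

\subsection{Levels and parabolic subgroups}
A \emph{level} $\sigma$ assigns one ideal $A$ to all non-exceptional
roots, and an ideal $A'\subseteq A$ to all exceptional roots, where
$2\xi,\xi^2\in A'$ for $\xi\in A$. A single ideal is regarded as a level.
Let $E(\sigma)$ be generated by all $X_\a(\sigma_\a)$, and let
$E(R,\sigma)$ be its normal closure in $E$. Then
${}^{X_\b}X_\a(\sigma_\a)\le E(\sigma)$ for $\b\ne-\a$.

Given $\a$, choose a linear form $\lambda$ that vanishes on $\pm\a$ and on
no other root. Let $V^\pm$ and $V^\pm(\sigma)$ be generated by the $X_\b$
and the $X_\b(\sigma_\b)$, respectively, with $\pm\lambda(\b)>0$. These
groups are normalised by $X_{\a}$ and $X_{-\a}$, and $X_\a(\sigma_\a)$ acts
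trivially on $V^\pm/V^\pm(\sigma)$. Therefore
\begin{equation}\label{levi}
[z_\a(\xi,c),V^\pm]\le V^\pm(\sigma)\qquad(\xi\in\sigma_\a,\ c\in R).
\end{equation}
By (D), the groups $V^+$ and $V^-$ generate $E$.

For ideals the next lemma is due to Stein, Tits and Vaserstein
\cite{Stein,Tits,Vas}; for $\tC_l$, $l\ge3$, compare \cite{BV}. We give a
proof, since we need it for all levels in rank two as well.

\begin{Lem}\label{STV}
The group $E(R,\sigma)$ is generated by the $z_\a(\xi,c)$, where
$\a\in\Phi$, $\xi\in\sigma_\a$, $c\in R$.
\end{Lem}

\begin{proof}
Let $Z$ be the group generated by these elements. Let $S$ be a closed set
of roots in an open half-space, and $U_S=\prod_{\b\in S}X_\b$. We show by
induction on $|S|$ that ${}^gE(\sigma)\le Z$ for $g\in U_S$. Take
$x\in X_\a(\sigma_\a)$ and write $g=g_+g_0g_-$, where $g_\pm\in U_{S_\pm}$,
$S_\pm=\{\b\in S\mid\pm\lambda(\b)>0\}$, and $g_0\in X_\a\cup X_{-\a}$.
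Then ${}^{g_0g_-}x=w\cdot{}^{g_0}x$ with $w\in V^-(\sigma)$. By
\eqref{levi}, ${}^{g_+g_0}x\in Z$. If $S_+\ne S$, then ${}^{g_+}w\in Z$ by
induction, and otherwise $w=1$.

Now let $z=z_\a(\xi,c)$. For $\b\neq\pm\a$ we have
$[X_\b,z]\subseteq E(\sigma)$ by \eqref{levi}. For $\b=\pm\a$, (D) writes
$x_\b(d)$ as a product of root elements $g_i$ of some $U_S$, with roots
different from $\pm\a$. Then $[x_\b(d),z]$ is a product of
$U_S$-conjugates of the elements $[g_i,z]\in E(\sigma)$, so it lies in $Z$.
Thus $Z$ is normal in $E$.
\end{proof}

\subsection{Mixed commutator subgroups}
From now on $\sigma=\sigma(I,J)$ is the level given by $K$ on the
non-exceptional roots and by $\Gamma$ on the exceptional ones. Since
$E(\sigma)\le E(I)\cap E(J)$, the product
$$N^+(I,J)=E(\sigma)\,[E(I),E(J)]$$
is a group. We write $N$ and $N^+$ when $I,J$ are understood. The proof of
the following lemma adapts the arguments of \cite[Theorem 2]{VZ2} and
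\cite[Main Lemma]{VZ1}.

\begin{Lem}\label{Nplus}
The group $N^+$ is normal in $E$, and
$E(R,\sigma)N\le N^+\le G(R,K)$. In particular,
$E(R,A^3)\le E(A)$ for every principal ideal $A$.
\end{Lem}

\begin{proof}
The ideal $\sigma_\g$ is additively generated by elements $\xi$ such that
$x_\g(\xi)$ is a factor in the Chevalley formula for some
$[x_\a(a),x_\b(b)]$ with $a\in I$, $b\in J$, $\a,\b\ne\pm\g$. Conjugate
this formula by $x_{-\g}(c)$. The commutator goes into $[E(I),E(J)]$, and
the other factors go into $E(\sigma)$. Hence $z_\g(\xi,c)\in N^+$, and
$E(R,\sigma)\le N^+$ by Lemma~\ref{STV}.

Modulo $E(R,\sigma)$, the groups $X_\a(I)$ and $X_\b(J)$ commute for
$\b\ne-\a$. Thus $[X_\a(I),V^\pm]$ commutes with $X_{-\a}(J)$, and
$[X_{-\a}(J),V^\pm]$ commutes with $X_\a(I)$. By the three subgroups lemma
$y_\a(a,b)$ commutes with $V^\pm$, so it is central. It follows that $N^+$
is generated by $E(R,\sigma)$ and the $y_\a(a,b)$. Hence it is normal in
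$E$ and contained in $G(R,K)$.

Now calculate modulo $N^+$, so that $E(I)$ commutes with $E(J)$. Let
$z=z_\b(b,c)$, $b\in J$. For $\a\ne\b$ we have
${}^{x_{-\b}(-c)}X_\a(I)\le E(I)$, so $z$ commutes with $X_\a(I)$. By
\eqref{levi}, for $\nu\neq\pm\b$ we have ${}^zx_\nu(1)=x_\nu(1)w$ with
$w\in E(J)$. Hence $z$ commutes with $[x_\mu(a),x_\nu(1)]$ for $a\in I$
and $\mu,\nu\ne\pm\b$. By (D) it commutes with $X_\b(I)$ too. So $E(I)$
centralises $E(R,J)$, and then so does $E(R,I)$. This means that
$N\le N^+$. For the last claim take $I=J=A$.
\end{proof}

\subsection{Residue fields of two elements}
Let $\bb$ be the ideal generated by all $c^2-c$, $c\in R$. The ring
$R/\bb$ is Boolean, so $2\in\bb$, and $\bb$ is the intersection of all
ideals of index $2$.

\begin{Lem}\label{sign}
Let $\Phi=\tC_2$ or $\tG_2$, and let $s$ be a short root. If
$x_s(\xi)\in[E,E]$, then $\xi\in\bb$.
\end{Lem}

\begin{proof}
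It suffices to treat $R=\FF$, where $[E,E]$ has index $2$ in $E$. If
$[E,E]$ contained $x_s(1)$, it would contain all short root elements, and
then all long ones by the Chevalley formula. This is impossible.
\end{proof}

\subsection{Quadratic coordinates in the symplectic group}
Let $\Phi=\tC_l$. Index matrices by $\pm1,\dots,\pm l$, and put
$\e_{-i}=-\e_i$. Let $B=\sum_{j>0}e_{j,-j}$, so that $G$ preserves the form
$B-B^t$. The element $x_{2\e_i}(\xi)$ has the entry $\pm\xi$ in position
$(i,-i)$, and $x_{\e_i-\e_j}(\xi)$ has entries $\pm\xi$ in positions
$(i,j)$ and $(-j,-i)$. Put
$$q_i(g)=\sum_{j>0}g_{ji}g_{-j,i},\qquad \Gamma_0=2K+\nn\Gamma .$$
The group in the next lemma is Bak's congruence subgroup of the form
ideal $(K,\Gamma)$, see \cite{BV}.

\begin{Lem}\label{quad}
The set $\mathcal G=\{g\in G(R,K)\mid q_i(g)\in\Gamma\text{ for all }i\}$
is a subgroup that contains $N^+$ and is normalised by $G(R,\nn)$. The
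maps $q_i\colon\mathcal G\to\Gamma/\Gamma_0$ are homomorphisms, invariant
under conjugation by $G(R,\nn)$. They vanish on
$\mathcal G\cap\langle X_s,X_{-s}\rangle$ for short $s$. For $\g=2\e_i$,
$\xi\in\Gamma$, $a\in I$, $b\in J$ one has, modulo $\Gamma_0$,
$$q_{-i}(x_\g(\xi))=\xi,\qquad q_{-i}(y_\g(a,b))=a^2b,\qquad
q_i(y_\g(a,b))=ab^2,$$
and all other $q_k$ vanish on these two elements.
\end{Lem}

\begin{proof}
For $g\in G(R)$ the matrix $S(g)=g^tBg-B$ is symmetric, with diagonal
entries $q_i(g)$. Directly from the definition,
\begin{gather*}
S(gh)=h^tS(g)h+S(h),\\
S(h^{-1}gh)=h^t\big(S(g)+g^tS(h^{-1})g-S(h^{-1})\big)h .
\end{gather*}
For a symmetric matrix $S$ and $h=1+T$, the $i$-th diagonal entry of
$h^tSh-S$ is
$$2(ST)_{ii}+2\sum_{j<k}T_{ji}T_{ki}S_{jk}+\sum_jT_{ji}^2S_{jj}.$$
It lies in $\Gamma_0$ if $S$ has entries in $K$ and diagonal in $\Gamma$,
while $T$ has entries in $\nn$. It also lies in $\Gamma_0$ if $S$ has
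entries in $\nn$ and $T$ has entries in $K$. Together with the two
identities, this shows that $\mathcal G$ is a subgroup normalised by
$G(R,\nn)$ and that the $q_i$ are invariant homomorphisms. The listed
values follow from \eqref{ymat}. They show that $\mathcal G$ contains
$E(\sigma)$ and all $y_\a(a,b)$, and hence $N^+$.
\end{proof}

\section{Proof of Main Lemma}\label{s:main}

\subsection{Calculation modulo higher terms}
Consider the normal subgroup
$$M=M(I,J)=E(R,K^2)\,N(IK,J)\,N(I,JK)\,N(K,K)$$
of $E$. Clearly $M\le E(R,K)$, and $M\le G(R,K^2)$ by Lemma~\ref{Nplus}.
In this section \emph{all elements and subgroups are taken in $E/M$}.
Thus the parameters of root elements may be taken in $R/K^2$. There is a
homomorphism $E/M\to G(R/K^2)$, and it is injective on each $U_S$.

Let $(I_1,J_1)$ be either of the pairs $(I,J)$, $(R,K)$. In both cases
\begin{equation}\label{commute}
[E(I_1K),E(J_1)]=[E(I_1),E(J_1K)]=1 .
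\end{equation}
For $\xi\in I_1$, $\eta\in J_1$ put $\theta=1+\xi\eta$, so that
$\theta^n=1+n\xi\eta$ for $n\in\Z$. Following Dennis and Stein \cite{DS},
set
$$h_\a(\xi,\eta)=x_{-\a}(-\eta\theta^{-1})\,x_\a(\xi)\,x_{-\a}(\eta)\,
x_\a(-\xi\theta^{-1}).$$
This element normalises $V^\pm$ and maps to the torus element
$\a^\vee(\theta)$ of $G(R/K^2)$. Hence
\begin{equation}\label{diag}
{}^{h_\a(\xi,\eta)}x_\b(c)=x_\b\big(\theta^{\langle\b,\a^\vee\rangle}c\big)
\end{equation}
for $\b\ne\pm\a$, and then also for $\b=\pm\a$ by (D). Let $\mathcal T$ be
generated by all $h_\a(\xi,\eta)$, for both pairs $(I_1,J_1)$.

\begin{Lem}\label{abelian}
The group $\mathcal A=\langle\mathcal T,E(K)\rangle$ is abelian and equals
$\mathcal T\times E(K)$. The element $h_\a(\xi,\eta)$ is bi-additive on
$I_1\times J_1$, and
\begin{equation}\label{gauss}
y_\a(\xi,\eta)=x_{-\a}(\xi\eta^2)\,h_\a(\xi,\eta)\,x_\a(-\xi^2\eta).
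\end{equation}
The group $N^+$ is generated by $E(\sigma)$ and the $h_\a(a,b)$ with
$a\in I$, $b\in J$.
\end{Lem}

\begin{proof}
By definition,
$y_\a(\xi,\eta)=x_{-\a}(\eta\theta^{-1})h_\a(\xi,\eta)
x_\a(-\xi^2\eta)x_{-\a}(-\eta)$. Moving the last factor to the left by
\eqref{commute} and \eqref{diag}, we get \eqref{gauss}.

The group $E(K)$ is abelian, and $\mathcal T$ centralises it by
\eqref{diag}. Conjugation by $\mathcal T$ changes the arguments of
$y_\a(\xi,\eta)$ by elements of $I_1K$ and $J_1K$. By \eqref{commute} this
does not change $y_\a(\xi,\eta)$. So $\mathcal A$ is abelian. An element
$\prod_\g x_\g(\tau_\g)$ of $E(K)$ maps into the torus of $G(R/K^2)$ only
if all $\tau_\g\in K^2$. Hence $\mathcal T\cap E(K)=1$.

By \eqref{commute}--\eqref{gauss}, conjugation by $X_\a(I_1)$ or
$X_{-\a}(J_1)$ does not change $y_\a(\xi,\eta)$ modulo $E(K)$. The
identities $[xy,z]={}^x[y,z][x,z]$ and $[x,yz]=[x,y]\,{}^y[x,z]$ now give
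bi-additivity.

Finally, let $N_1$ be generated by $E(\sigma)$ and the $h_\a(a,b)$. By
\eqref{gauss}, it lies in $N^+$ and contains all $[x_\a(a),x_\b(b)]$. For
$c\in I\cup J$, the commutator of $x_\b(c)$ with a generator of
$E(\sigma)$ is therefore in $N_1$. Moreover,
$[h_\a(a,b),x_\b(c)]=x_\b(\langle\b,\a^\vee\rangle abc)$ lies in
$E(\sigma)$, since $\langle\b,\a^\vee\rangle$ is even for exceptional $\b$.
Thus $N_1$ is normalised by $E(I)$ and $E(J)$, and $N_1=N^+$.
\end{proof}

Modulo the larger group $E(R,K)$, the following statement reduces to the
congruences of \cite[Theorem 4]{VZ2}.

\begin{Mainlem}
For all $a\in I$, $b\in J$ there is a homomorphism
$Q^\vee\oplus\Z\to\mathcal T$ that sends $(\a^\vee,p_\a)$ to $h_\a(a,b)$
for every root $\a$.
\end{Mainlem}

We write $\mathcal T$ additively and prove this in two steps.

\subsection{Roots of the same length}
Let $w_\nu(c)=x_\nu(c)x_{-\nu}(-c^{-1})x_\nu(c)$ and $w=w_\nu(1)$. For
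$\tau\in K$ we have $(1+\tau)^{-1}=1-\tau$, whence
\begin{align*}
w_\nu(1+\tau)w^{-1}
&=x_\nu(\tau)\cdot{}^{x_\nu(1)}x_{-\nu}(\tau)\cdot{}^{w}x_\nu(\tau)\\
&=x_\nu(\tau)\,y_\nu(1,\tau)=h_\nu(1,\tau).
\end{align*}
Let $r_\nu$ be the reflection in $\nu$. Then
${}^wh_\a(\xi,\eta)=h_{r_\nu\a}(\pm\xi,\pm\eta)$, with the same sign in both
arguments, and this equals $h_{r_\nu\a}(\xi,\eta)$. On the other hand, by
\eqref{diag} the element $h_\a(\xi,\eta)$ conjugates $w$ to
$w_\nu(1+\langle\nu,\a^\vee\rangle\xi\eta)$. Computing
$[h_\a(\xi,\eta),w]$ in these two ways, we get
\begin{equation}\label{weyl}
h_\a(\xi,\eta)-h_{r_\nu\a}(\xi,\eta)=
\langle\nu,\a^\vee\rangle\,h_\nu(1,\xi\eta).
\end{equation}
Compare this with
$\a^\vee-(r_\nu\a)^\vee=\langle\nu,\a^\vee\rangle\nu^\vee$. Define a
homomorphism $f\colon Q^\vee\to\mathcal T$ by $f(\nu^\vee)=h_\nu(1,ab)$ for
fundamental $\nu$. By \eqref{weyl} for $(\xi,\eta)=(1,ab)$, the difference
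$h_\a(1,ab)-f(\a^\vee)$ is invariant under the Weyl group, so it vanishes
for all $\a$. By \eqref{weyl} for $(\xi,\eta)=(a,b)$, the element
$$d_\a=h_\a(a,b)-f(\a^\vee)$$
depends only on the length of $\a$. It remains to show that
$d_\a=p_\a d_\b$ for a short root $\a$ and a long root $\b$.

\subsection{A short root and a long root}
Choose such $\a,\b$ forming a base of a subsystem $\Psi$ of type $\tC_2$
or $\tG_2$, and put $p=p_\a$, $\g=-\a-\b$. Then $\g$ is short,
$\a^\vee+\g^\vee+p\b^\vee=0$, and by \cite[Theorem 4.1.2]{Carter}
$$N_{\a\b}=N_{\b\g}=\e,\qquad N_{\g\a}=p\e,\qquad \e=\pm1 .$$

For $\delta=i\a+j\b\in\Psi$ put $A_\delta=I^{i-j}$ if $i\ge j$, and
$A_\delta=J^{j-i}$ if $i\le j$. Let $V$ and $V'$ be generated by the
$X_\delta(A_\delta)$ with $i>j$ and with $i<j$, respectively. Let $F$ be
generated by all $X_\delta(KA_\delta)$, $\delta\in\Psi$. By the Chevalley
formula and \eqref{commute}, the groups $V$ and $V'$ normalise $F$.

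Modulo $F$, a generator of $V$ commutes with a generator of $V'$ unless
their roots are opposite. In the latter case the commutator is some
$h_\delta(\xi,\eta)$ by \eqref{gauss}, and it centralises $V$ and $V'$
modulo $F$ by \eqref{diag}. Hence the commutator map on $V\times V'$ is
bimultiplicative modulo $F$.

Let $g=x_\g(1)$. Then ${}^gx_\a(a)=x_\a(a)x_{-\b}(p\e a)\in V$. The element
${}^gx_\b(b)\in V'$ is a product of $x_\b(b)$, $x_{-\a}(-\e b)$ and
generators of $V'$ with other roots. Therefore the $\mathcal T$-component
of $[{}^gx_\a(a),{}^gx_\b(b)]$ is
$$h_\a(a,-\e b)+h_{-\b}(p\e a,b).$$
But this commutator equals ${}^g[x_\a(a),x_\b(b)]$, which is congruent to
${}^gx_{-\g}(\e ab)$ modulo $E(K)$. So its $\mathcal T$-component is
$h_\g(1,\e ab)$. We obtain
$$h_\g(1,ab)+h_\a(a,b)=p\,h_{-\b}(a,b),$$
that is, $d_\a=p\,d_\b$. The Main Lemma is proved.\qed

\section{Sufficiency of the criterion}\label{s:suff}

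In this section $\Phi\ne\tC_2$. The group $\LL(\Phi,\Phi)$ is generated by
the elements $\a^\vee+p_\a\mathbf c$ for all $\a$, the $e_\g$ for
non-exceptional $\g$, and $2e_\g,\g',\g''$ for exceptional $\g$. Here we
use that every short root of $\tC_l$, $l\ge3$, is a sum of two short
roots.

If $\Phi\ne\tC_l$, there is a subsystem $\mathrm A_2$ of long roots, and so
$\LL(\Phi,\Phi)=\LL$. For a fixed root $\g$, the number $|N_{\a\b}|$ with
$\a+\b=\g$ is $1$ when $\a-\b\notin\Phi$, and otherwise is a prime
depending only on $\g$. This shows that (iii) is equivalent to (a) and (b).

Assume (iii). We prove (i). The group $N(I,J)$ is generated by the
subgroups $N(aR,bR)$ with $a\in I$, $b\in J$. So we may assume that
$I=aR$, $J=bR$. Put
$$H=[E(\Sigma,I),E(\Theta,J)],\qquad
Y=\langle E(\Sigma,I),E(\Theta,J)\rangle .$$
Then $H\le N$ and $H\trianglelefteq Y$.

\subsection{First consequences of the criterion}\label{ss:first}
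\case Let $\Phi\neq\tC_l,\tG_2$. By (a), every long root is a sum of long
roots from $\Sigma$ and $\Theta$, so that $X_\g(K)\le H$ for long $\g$.
The Chevalley formula for a decomposition of a short root contains at
most one further factor, and that factor is long. Hence $E(K)\le H$.

\case Let $\Phi=\tG_2$. Again $X_\g(K)\le H$ for long $\g$. By (a), each
short root $s$ is a sum of a short root $\delta$ and a long root, one from
$\Sigma$ and the other from $\Theta$. Put $s^*=s+\delta$, a short root at
the angle $\pi/3$ to $s$. Then, for some $\xi_s\in\{a,b\}$,
\begin{equation}\label{G2rel}
x_s(\tau)\,x_{s^*}(\pm\xi_s\tau)\in H\qquad\text{for all }\tau\in K .
\end{equation}
The roots of each length form two equilateral triangles. Every long root
makes the angle $\pi/3$ with a long root of $\Sigma$. So $\Sigma$ contains
at least two vertices of each long triangle, and the same holds for
$\Theta$. Every short root $s$ makes the angle $2\pi/3$ with
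$\delta\in\Sigma\cup\Theta$. So $\Sigma\cup\Theta$ contains at least two
vertices of each short triangle.

\case Let $\Phi=\tC_l$. By (iii) every root lies in $\Sigma+\Theta$. In
particular, $X_\g(2K)\le H$ for long $\g$. Form a graph whose vertices are
the short roots, the symbols $\g',\g''$ for long $\g$, and $0$. Whenever
$s=\a+\b$ is short, $\a\in\Sigma$, $\b\in\Theta$, join $s$ to $0$ if $\a,\b$
are short, to $(2\a+\b)'$ if $\b$ is long, and to $(\a+2\b)''$ if $\a$ is
long. An edge from $s$ to $0$, $\g'$ or $\g''$ means that $H$ contains,
respectively,
\begin{equation}\label{Crel}
x_s(\tau),\qquad x_s(\tau)x_\g(\pm a\tau),\qquad x_s(\tau)x_\g(\pm b\tau)
\qquad\text{for all }\tau\in K .
\end{equation}
Every short root lies on an edge. Call $\g'$ \emph{marked} if
$\g\in\Sigma\cap(-\Theta)$, and $\g''$ \emph{marked} if
$\g\in\Theta\cap(-\Sigma)$. Then \emph{every component contains $0$ or a
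marked vertex}. Indeed, otherwise the sum modulo $2$ of the coordinates at
the vertices of this component would vanish on $\LL(\Sigma,\Theta)$, but
not on $\LL(\Phi,\Phi)$. (The coordinate at $s$ is the coefficient of
$e_s$.)

\subsection{The equality modulo powers of $K$}

\begin{Lem}\label{tails}
The group $HM$ contains $X_\g(\nn K)$ for every non-exceptional root $\g$.
\end{Lem}

\begin{proof}
Only short roots of $\tC_l$ and $\tG_2$ have to be considered. We work in
$E/M$. There $N^+$ is an abelian normal subgroup. So for $\b\in\Sigma$ the
map $\partial_\b\colon g\mapsto[x_\b(a),g]$ is an endomorphism of $N^+$, and
it preserves $H$. If $\b$ is long, $s$ is short and $\tau\in K$, then
$\tau^2=0$. Hence $\partial_\b x_s(\tau)=x_{s+\b}(\pm a\tau)$ when
$s+\b\in\Phi$, and $\partial_\b x_s(\tau)=1$ otherwise.

\case Let $\Phi=\tC_l$. By symmetry it suffices to prove that
$X_s(IK)\le H$. By \eqref{Crel}, this holds if $s$ is joined to $0$. It
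also holds if $s$ is joined to some $\g''$, since $bIK=K^2$. If two short
roots are joined to the same $\g'$, it holds for both or for neither.

It remains to consider a root $s=\e_i+\e_j$ joined to a marked vertex
$\g'$, $\g=2\e_i$. The root $s-\g=\e_j-\e_i$ lies on an edge. So for every
$\tau\in K$ the group $H$ contains an element
$x_{s-\g}(\tau)x_\delta(\tau_1)$ with $\delta\in\{2\e_j,-\g\}$ and
$\tau_1\in\Gamma$. Apply $\partial_\g$. The second factor goes either to
$1$ or to $y_\g(a,\tau_1)$, which is in $H$ because $-\g\in\Theta$. Thus
$x_s(\pm a\tau)\in H$.

\case Let $\Phi=\tG_2$. The set $\Sigma$ contains two opposite long roots
$\pm\b$ and a third long root $\b_1$. Let $s$ be a short root orthogonal
to $\b$. Apply $\partial_\b$ and $\partial_{-\b}$, in a suitable order, to
\eqref{G2rel}. We get $x_{s^*}(\pm a^2\xi_s\tau)\in H$, and hence
$X_s(a^2K)\le H$ by \eqref{G2rel}.

Replacing $s$ by $-s$ if necessary, assume that $s+\b_1$ is a root. Then
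$s$, $s+\b_1$ and one of $s+\b_1\pm\b$ form a short triangle. Applying
$\partial_{\b_1}$ and $\partial_{\pm\b}$, we see that $X_t(a^4K)\le H$ for
all its vertices $t$. For any other short root $t$, the root $t^*$ is in
this triangle, so the same inclusion follows from \eqref{G2rel}. By
symmetry, $X_t(b^4K)\le H$ for all short $t$.

Four applications of \eqref{G2rel} now transform any $x_t(\tau)$,
$\tau\in K$, into a short root element with parameter in $a^4K$, $b^4K$ or
$K^2$. Therefore $X_t(K)\le H$.
\end{proof}

\begin{Lem}\label{powers}
For every $n$ one has $N\le H\cdot E(R,K^n)$.
\end{Lem}

\begin{proof}
Let $\bar H\le\mathcal A$ be the image of $H$ in $E/M$, and fix
$\xi\in I$, $\eta\in J$. Since $X_\g(2K)\le H$ for exceptional $\g$, the
Main Lemma gives a homomorphism $\LL\to\mathcal A/\bar H$ with
$$\a^\vee+p_\a\mathbf c\mapsto h_\a(\xi,\eta),\quad
e_\g\mapsto x_\g(\xi\eta),\quad \g'\mapsto x_\g(\xi^2\eta),\quad
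\g''\mapsto x_\g(\xi\eta^2).$$
By the Chevalley formula, \eqref{gauss} and Lemma~\ref{tails}, it sends
$\a*\b$ to $[x_\a(\xi),x_\b(\eta)]$ for all $\a,\b\in\Phi$. So it vanishes
on $\LL(\Sigma,\Theta)=\LL(\Phi,\Phi)$. From the above list of generators
of $\LL(\Phi,\Phi)$ and from Lemma~\ref{abelian}, we conclude that
$N^+\le HM$.

The same applies to any principal ideals contained in $I$ and $J$, and the
corresponding groups $H$ lie in ours. For each of the pairs $(IK,J)$,
$(I,JK)$, $(K,K)$, the corresponding group $M$ lies in $E(R,K^2)$. Hence
$M(I,J)\le H\cdot E(R,K^2)$, and
\begin{equation}\label{step}
N^+(I,J)\le H\cdot E(R,I^2J^2).
\end{equation}
The level $\sigma(I,J^2)$ contains $I^2J^2$, and $\sigma(I^2,J^2)$ contains
$I^2J^4$. By Lemma~\ref{Nplus} and \eqref{step} for these two pairs,
\begin{align*}
E(R,K^2)&\le N^+(I,J^2)\le H\cdot E(R,I^2J^4)\\
&\le H\cdot N^+(I^2,J^2)\le H\cdot E(R,K^4).
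\end{align*}
Applying this to the pairs $(I^m,J^m)$, $m=1,2,4,\dots$, we get the lemma.
\end{proof}

\subsection{End of the proof}
By Lemmas \ref{Nplus} and \ref{powers}, $N\subseteq H\cdot E(K^n)$ for all
$n$. So it is enough to find $n$ with $N\cap E(K^n)\le H$. For
$\Phi\ne\tC_l,\tG_2$ we can take $n=1$, by \S~\ref{ss:first}.

\case Let $\Phi=\tC_l$. Attach to the vertices $s,\g',\g'',0$ the groups
$X_s(K)$, $X_\g(IK)$, $X_\g(JK)$, $1$. By \eqref{Crel}, the groups at the
ends of an edge lie in $Y$ simultaneously. The groups at $0$ and at marked
vertices do lie in $Y$. Hence $E(K^2)\le Y$, and $E(K^2)$ normalises $H$.

Take an element \eqref{Crel}, where $s=\e_i+\e_j$, $\g=2\e_i$, and take
$k\ne\pm i,\pm j$. Commuting with $X_{\e_k-\e_j}(K^2)$, we get
$X_{\e_i+\e_k}(K^3)\le H$. The short roots form an irreducible simply laced
system. So further commutators with short root elements of $E(K^2)$ give
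an $m$ such that $X_t(K^m)\le H$ for all short $t$. Commutators of these
groups with long root elements of $E(K^2)$ give $X_\g(K^{2m+2})\le H$ for
all long $\g$. Thus $E(K^{2m+2})\le H$.

\case Let $\Phi=\tG_2$. First we show that $E(K^2)\le Y$. Only a short root
$s\notin\Sigma\cup\Theta$ needs attention. The other two vertices of its
triangle are in $\Sigma\cup\Theta$. For at least one of them, say $\delta$,
the root $s+\delta$ of the opposite triangle is in $\Sigma\cup\Theta$ too.
For $\xi,\eta\in K$, the commutator $[x_\delta(\xi),x_{s-\delta}(\eta)]$
lies in $Y$, and so do all its factors other than $x_s(\pm\xi\eta)$.
Hence $X_s(K^2)\le Y$.

Put $k=(ab)^2$ and calculate in $Y/H$, where the long root elements of
level $K$ are trivial. Let $s,t$ be short roots at the angle $\pi/3$. For
$\xi,\eta\in kR$, the Chevalley formula for the short root $t-s$ and the
long root $2s-t$ gives
\begin{equation}\label{G2cong}
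x_s(\xi\eta)=x_t(\pm\xi^2\eta),
\end{equation}
with a sign depending only on $s,t$. Comparing the pairs $(c\xi,\eta)$ and
$(\xi,c\eta)$, we see that $X_t(k^3\bb)=1$. By \eqref{G2cong},
$X_s(k^2\bb)=1$ for every short $s$. Consequently, for $\zeta\in k^3R$,
$$x_s(\zeta)=x_t(\pm k\zeta)=x_t(\zeta).$$
So any $g\in E(K^6)$ equals $x_s(\zeta)$ in $Y/H$, for some
$\zeta\in k^3R$. If $g\in N$, then $x_s(\zeta)\in N\le[E,E]$, and
$\zeta\in\bb$ by Lemma~\ref{sign}. Then $\zeta\in k^2\bb$, because
$\zeta-k^2\zeta\in(k^3-k)k^2R$. Thus $g\in H$.

\smallskip
This proves that (iii) implies (i).\qed

\section{Necessity of the criterion}\label{s:nec}

Clearly (i) implies (ii). Now let $R=\Z[u,v]$, $I=uR$, $J=vR$. The centre
of $G(R)$ consists of elements of $G(\Z)$, so it meets $G(R,K)$ trivially.
Hence (ii) does not depend on the isogeny type.

We construct a homomorphism $\varphi\colon N\to\LL+\Q\mathbf c$, invariant
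under conjugation by $E(\nn)$, such that for all $f,g\in R$
\begin{equation}\label{phi}
\varphi\big([x_\a(uf),x_\b(vg)]\big)=f(0)g(0)\;\a*\b .
\end{equation}
Then $\varphi(H)=\LL(\Sigma,\Theta)$ and
$\varphi(N)\supseteq\LL(\Phi,\Phi)$, so that (ii) implies (iii). We define
the three components of $\varphi$ separately.

\case \emph{The component in $\mathfrak g$.} Reduction modulo $\nn K$ maps
$G(R,K)$ to $\mathfrak g\otimes K/\nn K=\mathfrak g$. This map is invariant
under $G(R,\nn)$, and it sends the commutator in \eqref{phi} to
$f(0)g(0)[e_\a,e_\b]$.

\case \emph{The exceptional components.} Here $\Gamma/\Gamma_0$ has the
$\FF$-basis $u^2v,uv^2$. Take the two coordinates of $q_{-i}$ as the
coefficients of $(2\e_i)'$ and $(2\e_i)''$. The required properties follow
from Lemma~\ref{quad}.

\case \emph{The coefficient of $\mathbf c$.} Let $A=\Q[u,v]$. By the theorem
of Dennis and Krusemeyer \cite{DK},
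$$K_2(A/uvA)=K_2(\Q)\oplus\Q,$$
where $c\in\Q$ corresponds to the Dennis--Stein symbol
$\langle cu,v\rangle$. For $\xi\eta=0$, the symbol $\langle\xi,\eta\rangle$
is, up to sign conventions, the commutator $[x_{12}(\xi),x_{21}(\eta)]$ in
the Steinberg group. By the Dennis--Stein relations \cite{DS}, such symbols
are bi-additive and satisfy
$\langle c\xi,\eta\rangle=\langle\xi,c\eta\rangle$. Hence
$\langle uf,vg\rangle=\langle f(0)g(0)u,v\rangle$.

Since $K_i(A)=K_i(\Q)$ for $i=1,2$, the exact sequence of the ideal $uvA$
identifies $K_1(A,uvA)$ with $K_2(A/uvA)/K_2(\Q)=\Q$. We obtain a
homomorphism $\psi$ from the stable congruence subgroup
$\operatorname{GL}(A,uvA)$ to $\Q$. It is invariant under
$\operatorname{GL}(A)$, it vanishes on unitriangular matrices, and it takes
the value $f(0)g(0)$ on the matrix \eqref{ymat} with $a=uf$, $b=vg$.

Let $\pi$ be a representation of $\SL_2$ over $\Q$, and let $e_\pm$ be the
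standard nilpotents of $\mathfrak{sl}_2$. We claim that
$$\psi(\pi(x))=\tr\big(\pi(e_+)\pi(e_-)\big)\,\psi(x)
\qquad\text{for }x\in\SL(2,A,uvA).$$
As functions of $\pi$, both sides are additive and satisfy the rule
$$\chi(\pi_1\otimes\pi_2)=\dim\pi_2\cdot\chi(\pi_1)+
\dim\pi_1\cdot\chi(\pi_2).$$
For the left hand side this follows from
$x_1\otimes x_2=(x_1\otimes1)(1\otimes x_2)$. The two sides agree on the
trivial and the natural representations, which generate the representation
ring. This proves the claim.

Consequently, $\psi\circ\operatorname{Ad}$ vanishes on all $X_\g(K)$, and
sends $y_\a(uf,vg)$ to $\varkappa(e_\a,e_{-\a})f(0)g(0)$, where $\varkappa$
is the Killing form. Now $\varkappa(e_\a,e_{-\a})=mp_\a$ for a constant
$m>0$. So $m^{-1}\psi\circ\operatorname{Ad}$ is the required coefficient.

\smallskip
The proof of Theorem~\ref{main} is complete.\qed

\section{The case $\tC_2$}\label{s:C2}

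In this section we prove Theorem~\ref{C2}. Here $H=[E(I),E(J)]$, and the
ideals $I,J$ are arbitrary.

\subsection{The module $P$}
For $c\in R$, the pairs $(abc,a^2bc^2)$ and $(abc,a^2bc)$ lie in $W$. Let
$\overline\xi\in P$ be the class of $(\xi,0)$. The pairs $(0,a^2b)$ and
$(0,ab^2)$ both have the class $\overline{ab}$. It follows that every
element of $P$ has the form $\overline\xi$, $\xi\in K$, and that
$\bb P=0$. For $a_1\in I$, the element $a_1\overline{ab}$ is the class of
$(0,a(a_1b)^2)=ab\,(0,a_1^2b)$. Together with the symmetric statement, this
gives $\nn P=KP$.

\subsection{An upper bound}
By its definition, $N^+=E(\sigma)H$ normalises $H$, and $N^+/H$ is abelian.
In particular $H\trianglelefteq N$, by Lemma~\ref{Nplus}. For any short
root $s$ and long root $\g$ at the angle $\pi/4$, the Chevalley formula
shows that $H$ contains
$$x_\g(2ab),\qquad x_s(ab)x_\g(a^2b),\qquad x_s(ab)x_\g(ab^2).$$
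Going around the root system, we see that the class of $x_s(\xi)$,
$\xi\in K$, does not depend on $s$, and the class of $x_\g(\eta)$,
$\eta\in\Gamma$, does not depend on $\g$. So
$(\xi,\eta)\mapsto x_s(\xi)x_\g(\eta)$ defines an epimorphism
$$\rho\colon P\longrightarrow N^+/H .$$
Let $P_1=\rho^{-1}(N/H)$. We claim that $P=P_1\oplus\nn P$.

The group $N$ is normal in $E$, so it contains
$$\big[x_{\e_2-\e_1}(1),\,x_{\e_1+\e_2}(ab)x_{2\e_1}(a^2b)\big]
=x_{\e_1+\e_2}(\pm a^2b)\,x_{2\e_2}(\pm a^2b\pm2ab).$$
The class of this element is $\rho\big((1+a)\overline{ab}\big)$. Hence
$P_1+\nn P=P$.

If $\overline\xi\in P_1$, then $x_s(\xi)\in N$, and $\xi\in\bb$ by
Lemma~\ref{sign}. Therefore $K\overline\xi\subseteq\bb P=0$. On the other
hand, finitely generated ideals of the Boolean ring $R/\bb$ are generated
by idempotents. So every element of $KP$ is fixed by multiplication by some
element of $K$. Hence $P_1\cap\nn P=0$, and the claim is proved.

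\subsection{A lower bound}
For $g\in N^+$ let $\varphi(g)\in D(I,J)$ be the class of the pair
$$\Big(g_{12}+g_{21}+g_{1,-2}+g_{-2,1},\ \ \sum_iq_i(g)\Big).$$
The off-diagonal entries modulo $\nn K$ are homomorphisms on $G(R,K)$,
invariant under $G(R,\nn)$. By Lemma~\ref{quad}, $\varphi$ is thus a
homomorphism invariant under $E(\nn)$. It sends $x_s(\xi)$ to the class of
$(\xi,0)$, and $x_\g(\eta)$ to the class of $(0,\eta)$.

By the definition of $W$, the map $\varphi$ vanishes on
$[x_\a(a),x_\b(b)]$ for $\b\ne-\a$. By \eqref{ymat} and Lemma~\ref{quad},
it vanishes on $y_s(a,b)$, and sends $y_\g(a,b)$ to the class of
$(0,a^2b+ab^2)$, which is zero. So $\varphi(H)=0$, and $\varphi\rho$ is the
projection $P\to D(I,J)$. In the sequence
$$P_1\xrightarrow{\ \rho\ }N/H\xrightarrow{\ \varphi\ }D(I,J)$$
the first map is surjective and the composite is bijective. Hence
$N/H\cong D(I,J)$.

Finally, $\varphi$ vanishes on the scalar matrices in $N$, so these lie in
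$H$. The quotient is therefore the same for the adjoint group.\qed

\section{Proof of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{examples}]
Normalise the roots by $(\a,\a)=2$ and identify them with the coroots. The
requirement $\a-\b\notin\Phi$ in (a) holds automatically.

(1) Let $\lambda(\a)$ be the sum of the coefficients of $\a$ at the
fundamental roots outside the Levi subgroup. Then
$\Sigma=\{\a\mid\lambda(\a)\ne0\}$. If the radicals are abelian, then
$\lambda=\pm1$ on $\Sigma$, and a root with $\lambda=1$ is not in
$\Sigma+\Sigma$.

Otherwise $\lambda$ takes both values $1$ and $2$ on $\Phi$. Suppose that a
root $\g$ is not in $\Sigma+\Sigma$. Then $\lambda$ takes only the values
$0$ and $\lambda(\g)$ on $S=\{\a\in\Phi\mid(\a,\g)=1\}$. The span of $S$
contains $\g$ and is invariant under the Weyl group, so it is the whole
space. Hence every root orthogonal to $\g$ is a difference of two roots of
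$S$. Thus $\lambda(\Phi)\subseteq\{0,\pm\lambda(\g)\}$, a contradiction.
This proves (a). For $\g=\a+\b$ with $\a,\b\in\Sigma$ we have
$(\g,0)=(\a,1)-(-\b,1)$, and (b) follows.

(2) Every root has scalar product $1$ with some root of $\pm\Pi$, so (a)
holds. The vectors $(\pm\a,1)$, $\a\in\Pi$, generate the subgroup of index
$2$ that consists of the pairs $(\omega,n)$ with
$\operatorname{ht}\omega\equiv n\pmod2$. For a root $\g$ of height $2$, the
vector $(\g,1)$ is outside this subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dedekind}]
The ring $R/(\bb+\nn)$ is a finite product of fields $\FF$. So $D=D(I,J)$
is the sum of the spaces $D/\mm D$ over the primes $\mm\supseteq\nn$ of
index $2$. Put $i=v_\mm(I)$, $j=v_\mm(J)$, $e=v_\mm(2)\le\infty$ and
$n=\min(i,j,e)$. Then $v_\mm(\Gamma)=i+j+n$, and $D/\mm D$ is the quotient
of $K/\mm K\oplus\Gamma/\mm\Gamma=\FF^2$ by the span of
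$$(1,\delta_{in}),\qquad(1,\delta_{jn}),\qquad(0,\delta_{en}).$$
This quotient is $\FF$ if $i=j<e$, and is zero otherwise.
\end{proof}

\section{Final remarks}

The last paragraph of the proof of Lemma~\ref{Nplus} shows that every
normal subgroup of $E$ containing $[E(I),E(J)]$ contains $N(I,J)$. So for
$\Phi=\tC_2$ the group $[E(I),E(J)]$ is normal in $E$ if and only if
$D(I,J)=0$. In particular, the normality theorem of \cite{HVZ} does not
extend to arbitrary rings in this type. Coupled short and long root
elements, as in the definition of $W$, also govern the normal structure of
$\Sp(4,R)$ in the work of Costa and Keller \cite{CK}.

For $\Sigma=\Theta=\Phi$, Theorems \ref{main} and \ref{C2} decide the
equality for every individual triple $R,I,J$. For proper subsets,
Theorem~\ref{main} describes when it holds for all triples at once. We have
not computed the discrepancy over a given ring when (iii) fails.

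\begin{thebibliography}{99}

\bibitem{BV} A.~Bak, N.~Vavilov, \emph{Structure of hyperbolic unitary
groups I: elementary subgroups}, Algebra Colloq. \textbf{7} (2000),
159--196.

\bibitem{Carter} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley,
London, 1972.

\bibitem{CK} D.~L.~Costa, G.~E.~Keller, \emph{Radix redux: normal subgroups
of symplectic groups}, J. Reine Angew. Math. \textbf{427} (1992), 51--105.

\bibitem{DK} R.~K.~Dennis, M.~I.~Krusemeyer, \emph{$K_2(A[X,Y]/(XY))$, a
problem of Swan, and related computations}, J. Pure Appl. Algebra
\textbf{15} (1979), 125--148.

\bibitem{DS} R.~K.~Dennis, M.~R.~Stein, \emph{The functor $K_2$: a survey
of computations and problems}, in: Algebraic $K$-theory II, Lecture Notes
in Math. \textbf{342}, Springer, 1973, 243--280.

\bibitem{HVZ} R.~Hazrat, N.~Vavilov, Z.~Zhang, \emph{Generation of relative
commutator subgroups in Chevalley groups}, Proc. Edinburgh Math. Soc.
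\textbf{59} (2016), 393--410; arXiv:1212.5432.

\bibitem{Stein} M.~R.~Stein, \emph{Generators, relations and coverings of
Chevalley groups over commutative rings}, Amer. J. Math. \textbf{93}
(1971), 965--1004.

\bibitem{Steinberg} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale
University, 1968.

\bibitem{Tits} J.~Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de
congruence}, C. R. Acad. Sci. Paris, S\'er. A \textbf{283} (1976),
693--695.

\bibitem{Vas} L.~N.~Vaserstein, \emph{On normal subgroups of Chevalley
groups over commutative rings}, T\^ohoku Math. J. \textbf{38} (1986),
219--230.

\bibitem{VZ1} N.~Vavilov, Z.~Zhang, \emph{Generation of relative commutator
subgroups in Chevalley groups. II}, arXiv:1811.11263.

\bibitem{VZ2} N.~Vavilov, Z.~Zhang, \emph{Commutators of relative and
unrelative elementary subgroups in Chevalley groups}, arXiv:2003.07230.

\bibitem{VZ3} N.~Vavilov, Z.~Zhang, \emph{Commutators of relative and
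unrelative elementary unitary groups}, arXiv:2004.00576.

\end{thebibliography}

\end{document}
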